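\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Edir}{E^{\mathrm{dir}}}
\newcommand{\munew}{\mu^{\mathrm{new}}}
\newcommand{\tang}{\tau_{\mathrm{tang}}}
\newcommand{\NonAlon}{\mathrm{NonAlon}}
\newcommand{\tp}{{\mathsf{T}}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\bbeta}{{\boldsymbol\beta}}
\newcommand{\bn}{{\mathbf n}}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Relativized Alon Conjecture via Determinants]
{On the Relativized Alon Second Eigenvalue Conjecture:
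A Short Proof via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C50, 60B20}

\begin{abstract}
Friedman and Kohler proved that a random cover of degree $n$ of a fixed
$d$-regular graph has a new adjacency eigenvalue of absolute value above
$2(d-1)^{1/2}+\epsilon$ with probability $O(1/n)$. For Ramanujan base graphs
and small $\epsilon$ they showed that this probability has exact order
$n^{-\tau}$, where $\tau$ is the \emph{tangle power} of the model. We give a
short, self-contained proof of both theorems for all of their basic models.
The proof does not use the Ramanujan hypothesis, and so confirms their
conjecture that it can be dropped.

The main step is to show that, on the circle $|z|=(d-1)^{-1/2}$, the mean
square of $\det(I-zH)$ is at most a power of $n$, where $H$ is the
non-backtracking matrix of the cover. Cauchy--Schwarz reduces this to the
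fourth moment of the determinant of a sum of random permutation matrices.
Once this bound is known, it suffices to count closed walks of length about
$(\log n)^{1/2}$. No expansion in powers of $1/n$ is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{se_intro}

The goal of this article is to give a short proof of the two main theorems
announced by Friedman and Kohler in \cite{FK1}, whose original proof occupies
a series of six articles. Both concern a random covering map $G\to B$ of
degree $n$, where the \emph{base graph} $B$ is fixed and $d$-regular. The
first (Theorem~3.2 of \cite{FK1}) says that $G$ has a new adjacency eigenvalue
of absolute value larger than $2(d-1)^{1/2}+\epsilon$ with probability
$O(1/n)$. The second (Theorem~3.4 there) determines this probability to within
a constant factor when $B$ is Ramanujan.

We prove both theorems as they are stated there, that is, for all the
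\emph{basic models}: permutations, full cycles, and involutions of either
parity. We prove the second for every regular $B$, as conjectured in Section~3
of \cite{FK1}. Friedman and Kohler also give versions of their results for a
wider, axiomatically defined class of \emph{algebraic} models. Our argument
uses the symmetry of the basic models, and we make no claim about that class.

The proof assumes only the Cauchy--Binet formula, the Perron--Frobenius
theorem, and the inequalities of Cauchy--Schwarz, Jensen and Markov. Let $H_G$
be the non-backtracking matrix of $G$. There are three steps.
\begin{enumerate}
\item We show that $\EE|\det(I-zH_G)|^2\le n^C$ when $|z|=(d-1)^{-1/2}$.
\item One Fourier coefficient of $\log|\det(I-zH_G)|$ then shows that the bulk
of the spectrum cannot hide an outlying eigenvalue from $\Trace(H_G^k)$, even
when $k$ is as small as $(\log n)^{1/2}$.
\item For such $k$, a first moment count bounds $\Trace(H_G^k)$ from above.
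\end{enumerate}
Step~(1) can afford to lose any power of $n$, since step~(2) takes a
logarithm. The small dense subgraphs known as \emph{tangles}, which are the
main obstacle for trace methods, need no attention in step~(1).

\subsection{Historical Context}

Alon \cite{Alo} conjectured that a random $d$-regular graph has second
eigenvalue at most $2(d-1)^{1/2}+\epsilon$ with high probability. Friedman
\cite{Fri08} proved this by refining the trace method of Broder and Shamir
\cite{BS}. The version for covering maps was posed in \cite{Fri03} and proved
for regular base graphs in \cite{FK14}; the series beginning with \cite{FK1}
reworks that proof. Bordenave \cite{Bor} found a shorter trace proof, and
Bordenave and Collins \cite{BC} treated arbitrary base graphs. These arguments
count walks of length at least of order $\log n$, and must remove tangles
before taking expectations. Resolvent methods give much finer information on
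random regular graphs \cite{HMY}, at much greater length.

The simplest earlier proof that we know is the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{CGTV}, which gives the bound $O(1/n)$
for the permutation model. It shows that expected traces are rational in
$1/n$, controls their expansion by the Markov brothers' inequality, extends the
expansion to smooth test functions through Chebyshev series, and then locates
the support of the Schwartz distribution that gives the first order term. It
also finds the exact exponent when $B$ is a bouquet of whole-loops, but for
this it relies on the work of Puder \cite{Pud}, which rests on the theorem of
Puder and Parzanchevski on primitive words \cite{PP}. We need none of these
ingredients, and a single argument gives the exact exponent for every base
graph and every basic model. On the other hand, \cite{CGTV} proves strong
convergence and has polynomial dependence on $\epsilon$, and we obtain neither.

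Bounding a spectral radius through the second moment of a characteristic
polynomial is an idea of Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada
\cite{BCG}. Coste, Lambert and Zhu \cite{CLZ} applied it to regular
\emph{directed} graphs. The work closest to ours is that of Mohanty and
Rajaraman \cite{MR}, who combine Jensen's formula with the mean square of a
non-backtracking determinant. They obtain the bound $C(\delta)(d-1)^{1/2}$ with
probability $1-\delta$ for random regular graphs. What is new here is a bound
for the mean square on the critical circle itself, its proof by separating
edges from vertices, and the observation that a bound of $n^C$ suffices for the
sharp theorem.

Several smaller ideas are also borrowed. Averaging determinants minor by minor
is familiar from \cite{MSS,HPS}. The cancellation by swapping two rows in
Lemma~\ref{le_fourth} appears, for second moments, in \cite{CLZ}, and the count
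that follows it resembles the second moment of the number of perfect matchings
\cite{BM}. The symmetrization in Lemma~\ref{le_form} is a case of a theorem of
Banach \cite{Ban}. The Fourier computation in Lemma~\ref{le_fourier} is the one
used for the Erd\H{o}s--Tur\'an inequality in \cite{Sou}. Sorting walks by
their order goes back to \cite{BS}. Lemmas~\ref{le_local} and~\ref{le_force}
are variants of Lemma~9.2 of \cite{Fri08} and Theorem~5.5 of \cite{FK1}. We
prove all of these in the form that we need.

\subsection{Organization of This Article}

Section~\ref{se_terms} fixes terminology, and Section~\ref{se_main} states the
main theorems. Sections~\ref{se_det}, \ref{se_fourier} and~\ref{se_walks} carry
out the three steps above; at that point the relativized Alon conjecture is
proved, with failure probability $n^{-1+o(1)}$. Section~\ref{se_first} removes
the $o(1)$, and Section~\ref{se_second} finds the exact exponent.

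\section{Basic Terminology}\label{se_terms}

We follow the terminology of \cite{FK1}. Throughout, $B$ is a fixed $d$-regular
graph with $d\ge3$, and
$$
q=d-1 .
$$
We write $[n]=\{1,\ldots,n\}$. Constants, including those implicit in
$O(\cdot)$ and $o(\cdot)$, may depend on $B$, on the model, and on fixed
parameters such as $\epsilon$ and $r$, but not on $n$ or $G$.

\subsection{Graphs and Their Order}

\begin{definition}
A \emph{graph}, $S$, consists of finite sets $V_S$ and $\Edir_S$ of vertices
and directed edges, a tail map $t\colon\Edir_S\to V_S$, and an involution
$\iota$ of $\Edir_S$. The head of $e$ is $t(\iota e)$. The set $E_S$ of
\emph{edges} is the set of orbits of $\iota$. A fixed point of $\iota$ is a
\emph{half-loop}, and any other edge whose ends coincide is a
\emph{whole-loop}. The \emph{degree} of $v$ is the number of directed edges
with tail $v$, and $S$ is \emph{pruned} if all degrees are at least two.
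\end{definition}

The \emph{order} of $S$ is
\begin{equation}\label{eq_order}
\ord(S)=\#E_S-\#V_S=\frac12\sum_{v\in V_S}\bigl(\deg'(v)-2\bigr),
\end{equation}
where $\deg'(v)$ is the degree of $v$ plus the number of half-loops at $v$. In
a pruned graph every term of this sum is non-negative. A non-empty connected
pruned graph has order zero only if it is a cycle.

\subsection{Coordinatized Coverings and the Basic Models}

Given permutations $\sigma(e)$ of $[n]$, for $e\in\Edir_B$, with
$\sigma(\iota e)=\sigma(e)^{-1}$, we define a cover $G$ of $B$ of degree $n$ by
$$
V_G=V_B\times[n],\quad \Edir_G=\Edir_B\times[n],\quad
t(e,i)=(te,i),\quad \iota(e,i)=(\iota e,\sigma(e)i).
$$
We call the second coordinate of a vertex its \emph{label}.

\begin{definition}
In each \emph{basic model}, $\{\cC_n(B)\}_{n\in N}$, the permutations belonging
to different edges of $B$ are independent. If $e$ is a half-loop, $\sigma(e)$
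is a uniform involution with no fixed point ($n$ even) or exactly one ($n$
odd). Otherwise $\sigma(e)$ is a uniform permutation, except that in the
\emph{cyclic} models it is a uniform $n$-cycle whenever $e$ is a whole-loop.
The set $N$ consists of the even or of the odd natural numbers, or possibly of
all of them if $B$ has no half-loops.
\end{definition}

These are the models of Definition~2.6 in \cite{FK1}. All probabilities and
expectations involving $G$ refer to $G\in\cC_n(B)$. For odd $n$ we view an
involution with one fixed point as a perfect matching of $[n+1]$, in which the
fixed point is matched to $n+1$. To \emph{prescribe an edge} of $G$ is to
impose a condition $\sigma(e)i=j$.

\begin{lemma}\label{le_subgraphs}
Let $1\le m\le n^{1/2}/2$. In any basic model:
\begin{enumerate}
\item the probability that $m$ distinct prescribed edges are all present is
either zero or between $n^{-m}$ and $2n^{-m}$;
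\item for $r\ge0$, the expected number of subgraphs of $G$ with at most $m$
edges and order at least $r$ is at most $(Cm)^{Cm}n^{-r}$, where $C=C(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability of $a$ consistent conditions on one $\sigma(e)$ is the product,
over $0\le j<a$, of the reciprocals of $n-j$, $n-1-j$, $n-1-2j$ or $n-2j$, for
a permutation, an $n$-cycle, or an involution with $n$ even or odd,
respectively. Since $(1-2m/n)^m\ge1/2$, this proves~(1).

A subgraph $S$ as in~(2) has at most $m$ vertices. If we forget its labels,
there are at most $(Cm)^{Cm}$ possibilities for $S$ together with its map to
$B$. Each has at most $n^{\#V_S}$ labellings, and each labelling is present
with probability at most $2n^{-\#E_S}$.
\end{proof}

\subsection{The Hashimoto Matrix and the New Spectrum}

For a graph $S$, let $A_S$ be its adjacency matrix and $D_S$ the diagonal
matrix of its degrees. Let $R$ be the permutation matrix of $\iota$, and let
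$Q$ be the $\Edir_S\times V_S$ matrix with $Q_{e,v}=1$ if $te=v$ and
$Q_{e,v}=0$ otherwise. Then $Q^\tp Q=D_S$ and $Q^\tp RQ=A_S$.

\begin{definition}
The \emph{Hashimoto} (or \emph{non-backtracking}) \emph{matrix} of $S$ is
$$
H_S=R\,(QQ^\tp-I).
$$
Its $(e,e')$ entry is $1$ if $te'=t(\iota e)$ and $e'\ne\iota e$, in which case
$e'$ is a \emph{successor} of $e$, and is $0$ otherwise. We write $\mu_1(S)$
for its spectral radius, which is $0$ if $S$ has no edges. A \emph{strictly
non-backtracking closed} (\emph{SNBC}) walk of length $k$ is a sequence
$e_1,\ldots,e_k$ in which each term, read cyclically, is a successor of the
previous one.
\end{definition}

Thus $\Trace(H_S^k)$ counts SNBC walks of length $k$, and
$\mu_1(S)=\limsup_k\Trace(H_S^k)^{1/k}$. The subgraph visited by an SNBC walk
is connected and pruned.

Write $I-zH_S=(I+zR)-zRQQ^\tp$. Using $\det(I-XY)=\det(I-YX)$ and
$(I+zR)^{-1}R=(R-zI)/(1-z^2)$, we get the Ihara--Bass formula \cite{Bas}:
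\begin{equation}\label{eq_ihara}
\det(I-zH_S)=\frac{\det(I+zR)}{(1-z^2)^{\#V_S}}\,
\det\bigl(I-zA_S+z^2(D_S-I)\bigr).
\end{equation}
If $S$ is $d$-regular, the eigenvalues of $H_S$ other than $\pm1$ are therefore
roots of $\mu^2-\lambda\mu+q$, where $\lambda$ runs over the eigenvalues of
$A_S$. In particular, \emph{the eigenvalues $\mu$ of $H_S$ with
$|\mu|>q^{1/2}$ are real}. They correspond, with multiplicities, to the
eigenvalues $\lambda=\mu+q/\mu$ of $A_S$ with $|\lambda|>2q^{1/2}$.

\begin{definition}
Let $G$ be a cover of $B$. A function on $V_G$ is \emph{old} if it is constant
on each fibre, and \emph{new} if it sums to zero on each fibre. The matrix
$A_G$ preserves both spaces and acts as $A_B$ on the first; its eigenvalues on
the second are the \emph{new eigenvalues}. We let $\NonAlon_B(G;\epsilon)$ be
the number of new eigenvalues with $|\lambda|>2q^{1/2}+\epsilon$. We let
$\munew(G)$ be the least $\mu\ge q^{1/2}$ such that $|\lambda|\le\mu+q/\mu$
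for all new eigenvalues $\lambda$.
\end{definition}

If $\nu_\epsilon>q^{1/2}$ is defined by
$\nu_\epsilon+q/\nu_\epsilon=2q^{1/2}+\epsilon$, then
$\NonAlon_B(G;\epsilon)>0$ exactly when $\munew(G)>\nu_\epsilon$.

\section{Main Theorems in This Article}\label{se_main}

From now on we fix a basic model over $B$.

\subsection{The First Main Theorem}

\begin{theorem}\label{th_first}
For every $\epsilon>0$ there is a $C(\epsilon)$ such that, for all $n\in N$,
$$
\Prob\bigl[\NonAlon_B(G;\epsilon)>0\bigr]\le C(\epsilon)/n .
$$
\end{theorem}

When $B$ has one vertex, this is Friedman's theorem on random regular graphs.

\subsection{The Second Main Theorem}

\begin{definition}
A graph \emph{occurs} in the model if, for all large $n\in N$, it is isomorphic
to a subgraph of some $G\in\cC_n(B)$. The \emph{tangle power}, $\tang$, is the
least order of a connected graph $S$ that occurs and has
$\mu_1(S)>q^{1/2}$.\footnote{Connectedness is implicit in Definition~5.2 of
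\cite{FK1}, since isolated vertices would lower the order at will.}
\end{definition}

\begin{theorem}\label{th_second}
The tangle power is finite, and
\begin{equation}\label{eq_tang}
\tang\ge\bigl\lfloor(q^{1/2}-1)/2\bigr\rfloor+1 .
\end{equation}
For every $\epsilon>0$ there is a $C(\epsilon)$ such that, for all $n\in N$,
$$
\Prob\bigl[\NonAlon_B(G;\epsilon)>0\bigr]\le C(\epsilon)\,n^{-\tang}.
$$
Moreover, there are $C',\epsilon_0>0$ such that this probability is at least
$C'n^{-\tang}$ for all $\epsilon\le\epsilon_0$ and all large $n\in N$.
\end{theorem}

Here $B$ need not be Ramanujan. The bound \eqref{eq_tang} is the one in
Corollary~5.12 of \cite{FK1}. The floor is missing in Theorem~3.4 there, but it
is needed, since the permutation model over two whole-loops has $\tang=1$.

\subsection{Outline of Proof}

Both theorems come from the following two results. The first is the heart of
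the proof.

\begin{theorem}\label{th_det}
There is a constant $C$ such that, for all $n\ge2$ in $N$ and all complex $z$
with $|z|=q^{-1/2}$,
$$
\EE\,\bigl|\det(I-zH_G)\bigr|^2\le n^C .
$$
\end{theorem}

The second says that an outlying new eigenvalue is almost always caused by a
subgraph of bounded order.

\begin{theorem}\label{th_cause}
Fix an integer $r\ge1$. With probability at least $1-n^{-r+o(1)}$, the graph
$G$ has a pruned, possibly empty, subgraph $U$ with $\ord(U)<r$ and
$$
\munew(G)\le\bigl(1+o(1)\bigr)\max\bigl(q^{1/2},\mu_1(U)\bigr).
$$
\end{theorem}

For $r=1$ the graph $U$ is a disjoint union of cycles, so $\mu_1(U)\le1$. This
case is already the relativized Alon conjecture.

\section{The Mean Square of the Determinant}\label{se_det}

In this section we prove Theorem~\ref{th_det}. The matrix $H_G$ is the product
of $R$, which acts along edges, and $QQ^\tp-I$, which acts around vertices. We
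first separate the two.

\subsection{Separating Edges from Vertices}

\begin{lemma}\label{le_cs}
Let $X,Y$ be independent random real square matrices of the same size, each
taking finitely many values, and let $X',Y'$ be independent copies of them.
For all complex $z$,
$$
\Bigl(\EE\,\bigl|\det(I-zX^\tp Y)\bigr|^2\Bigr)^2\le
\EE\bigl[\det(I+X^\tp X')^2\bigr]\;
\EE\bigl[\det(I+|z|^2Y^\tp Y')^2\bigr].
$$
\end{lemma}

\begin{proof}
Let $a$ range over pairs consisting of a set of rows and a set of columns of a
common size $|a|\ge0$, and let $X_a$ be the corresponding minor of $X$.
Expanding in principal minors and applying Cauchy--Binet gives
$$
\det(I+zX^\tp Y)=\sum_a z^{|a|}X_aY_a .
$$
By independence,
$$
\EE\,\bigl|\det(I-zX^\tp Y)\bigr|^2
=\sum_{a,b}\EE[X_aX_b]\cdot(-z)^{|a|}(-\bar z)^{|b|}\,\EE[Y_aY_b].
$$
Apply Cauchy--Schwarz to this sum, and note that
$$
\sum_{a,b}|z|^{2|a|+2|b|}\bigl(\EE[Y_aY_b]\bigr)^2
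=\EE\Bigl(\sum_a|z|^{2|a|}Y_aY'_a\Bigr)^2
=\EE\bigl[\det(I+|z|^2Y^\tp Y')^2\bigr].
$$
The same identity holds for $X$, with $1$ in place of $|z|$.
\end{proof}

\subsection{Reduction to a Fourth Moment}

Put $\kappa=q^{d-1}/d^{d-2}$. Since $(q/d)^{d-2}\ge2/d$, we have $\kappa>1$.
The next lemma is proved in Subsection~\ref{su_fourth}.

\begin{lemma}\label{le_fourth}
Let $M=P_1+\cdots+P_d$, where the $P_j$ are independent uniform $n\times n$
permutation matrices and $n\ge2$. Then
$\EE[(\det M)^4]\le n^{C}\kappa^{2n}$, where $C=C(d)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_det}]
A cyclic model is obtained from the corresponding non-cyclic model by
conditioning on an event of probability at least $n^{-\#E_B}$. So we may assume
that the model is not cyclic.

For $e\in\Edir_B$ choose uniform permutations $\gamma_e$ of $[n]$, independent
of each other and of $G$. Let $\Gamma$ be the permutation matrix of
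$(e,i)\mapsto(e,\gamma_ei)$. Conjugating $R$ by $\Gamma$ replaces $\sigma(e)$
with $\gamma_{\iota e}^{-1}\sigma(e)\gamma_e$, which does not change the law of
$R$. The matrix $Q$ is not random. Hence $\det(I-zH_G)$ has the same law as
$\det(I-zRY)$, where
$$
Y=\Gamma(QQ^\tp-I)\Gamma^{-1}
$$
is independent of $R$. Both $R$ and $Y$ are symmetric. By Lemma~\ref{le_cs} it
suffices to bound each of
$$
\EE\bigl[\det(I+RR')^2\bigr],\qquad \EE\bigl[\det(I+YY'/q)^2\bigr]
$$
by a power of $n$.

\emph{The edge factor.} The permutation matrix $RR'$ has one block for each
edge of $B$, and these blocks are independent. Each cycle of $RR'$ contributes
a factor $0$ or $2$ to $\det(I+RR')$. If $e$ is not a half-loop, its block has
$2c$ cycles, where $c$ is the number of cycles of $\sigma(e)^{-1}\sigma'(e)$.
If $e$ is a half-loop, let $c$ be the number of components of the union of the
matchings $\sigma(e)$ and $\sigma'(e)$. Each component is an orbit of the
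dihedral group that they generate, so the block has at most $2c$ cycles.

Now fix $\sigma(e)$ and reveal $\sigma'(e)$ one pair at a time. When $j$ pairs
remain, the next one closes a cycle or component with probability $1/j$ in the
first case and $1/(2j-1)$ in the second, whatever has happened before. So each
block contributes at most
$$
\EE[16^c]\le\prod_{j=1}^n(1+15/j)\le(n+1)^{15}.
$$

\emph{The vertex factor.} The matrix $Y$ has one block for each $v\in V_B$, and
these blocks are independent. Each has the form $Y_v=WW^\tp-I$, where $W$ is a
$dn\times n$ stack of $d$ independent uniform permutation matrices. Since
$W^\tp W=dI$, we have $|\det Y_v|=q^n$ and $Y_v^{-1}=WW^\tp/q-I$. Writing
$\widehat W=[\,W\ \ W'\,]$, we get
$$
I+Y_vY_v'/q=Y_v\bigl(Y_v^{-1}+Y_v'/q\bigr)
=-\frac dq\,Y_v\bigl(I-\widehat W\widehat W^\tp/d\bigr).
$$
The matrix $M=W^\tp W'$ is distributed as in Lemma~\ref{le_fourth}, and
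$$
\det\bigl(I-\widehat W\widehat W^\tp/d\bigr)
=\det\bigl(I-\widehat W^\tp\widehat W/d\bigr)
=\det\begin{pmatrix}0&-M/d\\-M^\tp/d&0\end{pmatrix}.
$$
Therefore
$$
\bigl|\det(I+Y_vY_v'/q)\bigr|=(d/q)^{dn}\,q^n\,d^{-2n}(\det M)^2
=\kappa^{-n}(\det M)^2 ,
$$
and by Lemma~\ref{le_fourth} each block contributes at most $n^C$.
\end{proof}

\subsection{The Fourth Moment}\label{su_fourth}

Call a map $\alpha\colon[4]\to[d]$ \emph{even} if all the sets $\alpha^{-1}(j)$
have even size. The constant $\kappa$ arises from the following inequality.

\begin{lemma}\label{le_form}
Let $x_1,\ldots,x_d$ be non-negative vectors of Euclidean norm one, indexed by
the subsets of $[4]$. Then
$$
F(x_1,\ldots,x_d):=\sum_{\alpha\ \mathrm{even}}\ \prod_{j=1}^d
x_j\bigl(\alpha^{-1}(j)\bigr)\le\kappa .
$$
\end{lemma}

\begin{proof}
The form $F$ is symmetric and multilinear, with non-negative coefficients. So
its maximum, $m$, over non-negative unit vectors is also the maximum of $|F|$
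over real unit vectors. Among non-negative maximizers take one for which the
sum of all coordinates is largest. Suppose that $x_1\ne x_2$, and put
$x_\pm=x_1\pm x_2$. Then
$$
4m=F(x_+,x_+,x_3,\ldots)-F(x_-,x_-,x_3,\ldots)
\le m\|x_+\|^2+m\|x_-\|^2=4m ,
$$
so $F(x_+,x_+,x_3,\ldots)=m\|x_+\|^2$. Replacing both $x_1$ and $x_2$ by
$x_+/\|x_+\|$ gives another maximizer. It has a larger coordinate sum, as
$\|x_+\|<2$, which is a contradiction. So all the $x_j$ equal one vector, $x$.

Let $u=x(\emptyset)$ and $y=x([4])$. An even map is either constant or takes
two values twice each. Hence
\begin{align*}
m&=d\,u^{d-1}y+\binom d2u^{d-2}\sum_{\#K=2}x(K)\,x([4]\setminus K)\\
&\le\frac d2\,u^{d-2}\bigl(2uy+q(1-u^2-y^2)\bigr)
\le\frac d2\,u^{d-2}\Bigl(q-\frac{d(d-2)}{q}\,u^2\Bigr),
\end{align*}
where the last step uses $2uy-qy^2\le u^2/q$. Over $u\ge0$ the right side is
largest at $u=q/d$, where it equals $q(q/d)^{d-2}=\kappa$.
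\end{proof}

\begin{proof}[Proof of Lemma~\ref{le_fourth}]
Let $\pi_j(i)$ be the column of the $1$ in row $i$ of $P_j$. For a sequence
$\balpha=(\alpha_1,\ldots,\alpha_n)$ of maps $[4]\to[d]$, and for $a\in[4]$,
let $M_{\balpha,a}$ be the matrix whose $i$-th row is the $i$-th row of
$P_{\alpha_i(a)}$. Since the determinant is linear in each row,
$$
(\det M)^4=\sum_\balpha\Delta_\balpha,\qquad
\Delta_\balpha=\prod_{a=1}^4\det M_{\balpha,a}\in\{0,1,-1\}.
$$
The \emph{type} of $\balpha$ is the array $\bn$ of the numbers
$$
n_j(K)=\#\{i:\alpha_i^{-1}(j)=K\},\qquad j\in[d],\ K\subset[4].
$$
There are at most $(n+1)^{16d}$ types. Let $\Omega_\bn$ be the set of sequences
of type $\bn$.

Suppose that $\alpha_i^{-1}(j)=\alpha_{i'}^{-1}(j)=K$, with $i\ne i'$ and $\#K$
odd. Swapping rows $i,i'$ of $P_j$ swaps these rows of $M_{\balpha,a}$ for
$a\in K$, and leaves $M_{\balpha,a}$ unchanged for $a\notin K$. This negates
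$\Delta_\balpha$, so $\EE\Delta_\balpha=0$. Hence we need only consider
\emph{good} types, those with $n_j(K)\le1$ whenever $\#K$ is odd. In a sequence
of good type, all but at most $8d$ of the $\alpha_i$ are even.

If $\Delta_\balpha\ne0$, then each $M_{\balpha,a}$ is a permutation matrix.
Define $\bbeta=(\beta_1,\ldots,\beta_n)$ by $\beta_l(a)=\alpha_i(a)$, where $i$
is the row of the $1$ in column $l$ of $M_{\balpha,a}$. Then
\begin{equation}\label{eq_match}
\beta_{\pi_j(i)}^{-1}(j)=\alpha_i^{-1}(j)\qquad\text{for all }i,j .
\end{equation}
In particular $\bbeta$ has the same type as $\balpha$. For fixed
$\balpha,\bbeta\in\Omega_\bn$, the probability of \eqref{eq_match} is
$\prod_j\binom{n}{n_j}^{-1}$, where $\binom n{n_j}=n!/\prod_Kn_j(K)!$. Thus
\begin{equation}\label{eq_types}
\EE\bigl[(\det M)^4\bigr]\le\sum_{\bn\ \mathrm{good}}
(\#\Omega_\bn)^2\prod_{j=1}^d\binom{n}{n_j}^{-1}.
\end{equation}

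Fix a good type, and define unit vectors by $x_j(K)=(n_j(K)/n)^{1/2}$. The
multinomial distribution with $n$ trials and probabilities $x_j(K)^2$ has at
most $(n+1)^{16}$ outcomes, and $n_j$ is a most likely one. So, with $0^0=1$,
$$
\binom n{n_j}^{-1}\le(n+1)^{16}\prod_Kx_j(K)^{2n_j(K)} .
$$
Give each map $\alpha$ the weight $w(\alpha)=\prod_jx_j(\alpha^{-1}(j))\le1$.
By Lemma~\ref{le_form} the even maps have total weight at most $\kappa$, and
the others have total weight at most $d^4$. Therefore
$$
\#\Omega_\bn\prod_{j,K}x_j(K)^{n_j(K)}
=\sum_{\balpha\in\Omega_\bn}\prod_{i=1}^nw(\alpha_i)
\le\sum_{s\le8d}\binom ns d^{4s}\kappa^{n-s}
\le(1+d^4n)^{8d}\kappa^n .
$$
So each term of \eqref{eq_types} is at most
$(n+1)^{16d}(1+d^4n)^{16d}\kappa^{2n}$, and the lemma follows.
\end{proof}

\section{From the Determinant to a Single Trace}\label{se_fourier}

This section is deterministic. For a cover $G$ of $B$, let
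$$
Z_G=\frac1{2\pi}\int_0^{2\pi}
\bigl|\det(I-q^{-1/2}e^{i\theta}H_G)\bigr|^2\,d\theta .
$$

\begin{lemma}\label{le_fourier}
For every even $k\ge2$,
$$
\munew(G)^k\le\Trace(H_G^k)-\Trace(H_B^k)
+q^{k/2}\bigl(k\log(2Z_G)+\#\Edir_B+1\bigr).
$$
\end{lemma}

\begin{proof}
Let $w$ range over the eigenvalues of $q^{-1/2}H_G$, and recall that those with
$|w|>1$ are real. Write $\langle\cdot\rangle$ for the average over $\theta$
with respect to the probability density $(1+\cos k\theta)/2\pi$. For $|w|\le1$,
the series $\log|1-e^{i\theta}w|=-\Real\sum_{j\ge1}e^{ij\theta}w^j/j$ converges
in $L^2$, and gives
$$
\bigl\langle\log|1-e^{i\theta}w|^2\bigr\rangle=-\Real(w^k)/k .
$$
For real $w$ with $|w|>1$ we have
$|1-e^{i\theta}w|=|w|\,|1-e^{i\theta}/w|$, so the same average is at least
$-w^{-k}/k$. Sum over $w$. By Jensen's inequality, and since
$1+\cos k\theta\le2$,
$$
-\sum_{|w|\le1}\Real(w^k)-\sum_{|w|>1}w^{-k}
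\le k\,\Bigl\langle\log\prod_w|1-e^{i\theta}w|^2\Bigr\rangle
\le k\log(2Z_G).
$$
Adding $\sum_w\Real(w^k)=q^{-k/2}\Trace(H_G^k)$ to both sides yields
$$
\sum_{|w|>1}\bigl(w^k-w^{-k}\bigr)\le q^{-k/2}\Trace(H_G^k)+k\log(2Z_G).
$$
Every term on the left is positive, as $k$ is even. The terms that come from
old eigenvalues correspond to the eigenvalues of $q^{-1/2}H_B$ outside the unit
disc, so they total at least $q^{-k/2}\Trace(H_B^k)-\#\Edir_B$. The terms that
come from new eigenvalues total at least $q^{-k/2}\munew(G)^k-1$.
\end{proof}

\section{Counting Short Closed Walks}\label{se_walks}

In this section we set
$$
k=2\bigl\lceil(\log n)^{1/2}\bigr\rceil .
$$
Then $k^{O(k)}=n^{o(1)}$, while $\log n\le k^2$.

\begin{lemma}\label{le_walks}
Fix an integer $r\ge1$. With probability at least $1-n^{-r+o(1)}$, the graph
$G$ has a pruned, possibly empty, subgraph $U$ with $\ord(U)<r$,
$\#E_U\le2rk$, and
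$$
\Trace(H_G^k)\le\Trace(H_B^k)+\Trace(H_U^k)+O\bigl(k^3q^{k/2}\bigr).
$$
\end{lemma}

\begin{proof}
In this proof a \emph{walk} is an SNBC walk of length $k$ in $G$. Suppose that
$U$ is a pruned subgraph, and that a walk visits a subgraph $S\not\subset U$.
If $S$ meets $U$, then passing to $U\cup S$ raises the degree of some vertex of
$U$, and so raises the order, by \eqref{eq_order}. If $S$ is disjoint from $U$,
the order grows by $\ord(S)$. So the order grows unless $S$ is a cycle disjoint
from $U$, in which case it is unchanged.

Start with $U$ empty. As long as $\ord(U)<r$ and the order can be raised by
adjoining the subgraphs visited by one or two walks, do so. This takes at most
$r$ steps, so $\#E_U\le2rk$. By Lemma~\ref{le_subgraphs}(2), the process ends
with $\ord(U)<r$, except with probability $n^{-r+o(1)}$. Assume that it does.
By the previous paragraph, each walk not contained in $U$ then traces a cycle
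disjoint from $U$, and any two such cycles are equal or disjoint. Let $X$ be
the number of these walks, so that $\Trace(H_G^k)=\Trace(H_U^k)+X$.

Put
$$
m=\bigl\lceil q^{k/2}\log n\bigr\rceil,\qquad
\Lambda=\sum_{k'|k}\Trace(H_B^{k'})=\Trace(H_B^k)+O(q^{k/2}).
$$
Both are $O(q^k)$, and $km=n^{o(1)}$. Let $Y$ be the number of ordered
$m$-tuples of walks that trace pairwise disjoint cycles. A walk that traces a
cycle of length $k'$ goes around it $k/k'$ times. It is determined by the
projection of its first round, which is an SNBC walk of length $k'$ in $B$, and
by the labels of its $k'$ vertices. There are at most $\Lambda^m$ choices for
the $m$ projections. If their total length is $s\le km$, there are at most
$n^s$ choices of labels, and each choice that gives disjoint cycles prescribes
$s$ distinct edges. So $\EE Y\le2\Lambda^m$ for large $n$, by
Lemma~\ref{le_subgraphs}(1).

Each cycle is traced by at most $2k$ walks. So if $X\ge\Lambda+m+2km$, then
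choosing walks one at a time shows that $Y\ge(\Lambda+m)^m$. By Markov's
inequality this has probability at most
$$
2\Bigl(\frac{\Lambda}{\Lambda+m}\Bigr)^m
\le2\exp\Bigl(-\frac{m^2}{\Lambda+m}\Bigr)\le2\exp(-c\log^2n)
$$
for a constant $c>0$. Otherwise $X\le\Trace(H_B^k)+O(k^3q^{k/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_cause}]
By Theorem~\ref{th_det} we have $\EE Z_G\le n^C$. So
$\log Z_G\le\log^2n\le k^4$, except with probability $n^Ce^{-\log^2n}$. Take
$U$ from Lemma~\ref{le_walks}; it has at most $4rk$ directed edges.
Lemma~\ref{le_fourier} now gives
$$
\munew(G)^k\le4rk\,\mu_1(U)^k+O\bigl(k^5q^{k/2}\bigr).
$$
Take $k$-th roots.
\end{proof}

\section{Proof of the First Main Theorem}\label{se_first}

The graph $U$ in Theorem~\ref{th_cause} has bounded order, but its size may
grow with $n$. To remove the factor $n^{o(1)}$ we replace it by a graph of
bounded size.

\begin{lemma}\label{le_local}
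For every $r\ge1$ and $\nu>\nu'>1$ there is an $L$ with the following property.
If $U$ is pruned, has degrees at most $d$, and satisfies $\ord(U)<r$ and
$\mu_1(U)\ge\nu$, then $U$ has a connected subgraph $S$ with at most $L$ edges
and $\mu_1(S)\ge\nu'$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_1(U)\le q$, and take $x\ge0$ with $H_Ux=\mu x$ and $\max x=1$.
Call a directed edge \emph{branching} if its head has degree at least three.
There are at most $3\sum_v(\deg v-2)<6r$ branching edges, by \eqref{eq_order}.
Any other directed edge $e$ has a unique successor $e'$, and $x(e')=\mu x(e)$.

Let $\eta=(\nu-\nu')/q<1$. One of the intervals $(\eta^{j},\eta^{j-1}]$, with
$1\le j\le6r$, contains no value of $x$ at a branching edge. For this $j$ put
$\delta=\eta^j$ and $y=\max(x-\delta,0)$, so that $y\ne0$. Suppose that
$x(e)>\delta$. If $e$ is not branching, then
$$
(H_Uy)(e)\ge\mu x(e)-\delta\ge\nu'y(e).
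$$
If $e$ is branching, then $\delta<\eta x(e)$, and so
$$
(H_Uy)(e)\ge\mu x(e)-q\delta\ge\nu'x(e)\ge\nu'y(e).
$$
Hence the subgraph $S$ spanned by the support of $y$ has $H_Sy\ge\nu'y$, and so
$\mu_1(S)\ge\nu'$. The same bound holds for one of its components.

It remains to bound the size of the support. Start at an $e$ with
$x(e)>\delta\ge\eta^{6r}$, and follow successors until a branching edge is
reached. Each step multiplies $x$ by $\mu\ge\nu$, so there are at most
$\ell_0=6r\log(1/\eta)/\log\nu$ steps. A directed edge is a successor of at
most $q$ others, so we may take $L=6r\sum_{0\le\ell\le\ell_0}q^\ell$.
\end{proof}

\begin{corollary}\label{co_small}
For every $r\ge1$ and $\epsilon>0$ there is an $L$ such that, outside an event
of probability $n^{-r+o(1)}$, if $\NonAlon_B(G;\epsilon)>0$ then $G$ has a
connected subgraph $S$ with at most $L$ edges and $\mu_1(S)>q^{1/2}$.
\end{corollary}

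\begin{proof}
Choose $q^{1/2}<\nu'<\nu<\nu_\epsilon$. If $\munew(G)>\nu_\epsilon$ and $n$ is
large, the graph $U$ of Theorem~\ref{th_cause} has $\mu_1(U)\ge\nu$. Apply
Lemma~\ref{le_local}.
\end{proof}

\begin{lemma}\label{le_order}
If $S$ is connected and $\mu_1(S)>q^{1/2}$, then $\ord(S)>(q^{1/2}-1)/2>0$.
\end{lemma}

\begin{proof}
Deleting a leaf and its edge changes neither the order nor the SNBC walks, so
we may assume that $S$ is pruned. By \eqref{eq_order}, every degree is then at
most $2\ord(S)+2$. So the row sums of $H_S$, and hence $\mu_1(S)$, are at most
$2\ord(S)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_first}]
Apply Corollary~\ref{co_small} with $r=2$. The subgraph $S$ has order at least
one, by Lemma~\ref{le_order}. By Lemma~\ref{le_subgraphs}(2), $G$ has a
subgraph with at most $L$ edges and order at least one with probability
$O(1/n)$. Small values of $n$ are absorbed into $C(\epsilon)$.
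\end{proof}

\section{Proof of the Second Main Theorem}\label{se_second}

\subsection{The Tangle Power}

\begin{lemma}\label{le_occurs}
Let $S$ be a subgraph of some $G\in\cC_n(B)$ that omits at least one edge above
each whole-loop of $B$ (as it must if $\#E_S<n$). Then $S$ is a subgraph of
some $G'\in\cC_{n'}(B)$ for every $n'\ge n$ in $N$. In particular, $S$ occurs
in the model.
\end{lemma}

\begin{proof}
Extend each $\sigma(e)$ from $[n]$ to $[n']$. For an unrestricted permutation,
fix the new points. For a half-loop, match the new points in pairs. For an
$n$-cycle, insert them into the cycle at an omitted edge.
\end{proof}

Lemma~\ref{le_order} gives \eqref{eq_tang}. To see that $\tang$ is finite, take
$G\in\cC_n(B)$ and delete one edge above each whole-loop of $B$. The resulting
graph $S$ occurs. For large $n$ its average degree, $\bar d$, satisfies
$\bar d-1>q^{1/2}$. The symmetric matrix $I-zA_S+z^2(D_S-I)$ is positive
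definite at $z=0$, and the sum of its entries is
$\#V_S\,(1-z)(1-(\bar d-1)z)$. So it is singular for some
$0<z\le1/(\bar d-1)$. By \eqref{eq_ihara}, some component of $S$ has
$\mu_1\ge\bar d-1>q^{1/2}$.

\subsection{The Upper Bound}

Apply Corollary~\ref{co_small} with $r=\tang+1$. When $n>L$, the subgraph $S$
that it provides occurs in the model, by Lemma~\ref{le_occurs}. Hence
$\ord(S)\ge\tang$. By Lemma~\ref{le_subgraphs}(2), $G$ has a subgraph with at
most $L$ edges and order at least $\tang$ with probability $O(n^{-\tang})$.
This proves the upper bound in Theorem~\ref{th_second}.

\subsection{The Lower Bound}

\begin{lemma}\label{le_force}
Let $S$ be a graph and $q^{1/2}\le\nu<\mu_1(S)$. If $n$ is large, then every
cover $G$ of $B$ of degree $n$ that contains $S$ has $\munew(G)>\nu$.
\end{lemma}

\begin{proof}
Let $A_\ell$ be the matrix that counts non-backtracking walks of length $\ell$
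between vertices of $G$. Then $A_1=A_G$, $A_2=A_G^2-dI$, and
$A_{\ell+1}=A_GA_\ell-qA_{\ell-1}$ for $\ell\ge2$. So $A_\ell=p_\ell(A_G)$,
where
$$
\sum_{\ell\ge0}p_\ell(\lambda)z^\ell=\frac{1-z^2}{1-\lambda z+qz^2}.
$$
Suppose that $\munew(G)\le\nu$. For each new eigenvalue $\lambda$, both roots
of $\mu^2-\lambda\mu+q$ then have modulus at most $\nu$, and so
$|p_\ell(\lambda)|\le2\ell\nu^\ell$ for $\ell\ge1$. The old part of the
indicator function of a vertex $v$ has squared norm $1/n$, and
$\|A_\ell\|\le d^\ell$. Hence $(A_\ell)_{v,v}\le2\ell\nu^\ell+d^\ell/n$, and
$$
\Trace(H_S^\ell)\le\sum_{v\in V_S}(A_\ell)_{v,v}
\le\#V_S\,\bigl(2\ell\nu^\ell+d^\ell/n\bigr).
$$
As $\mu_1(S)>\nu$, there is an $\ell$, depending only on $S$ and $\nu$, with
$\Trace(H_S^\ell)>\#V_S\,(2\ell\nu^\ell+1)$. This is a contradiction once
$n\ge d^\ell$.
\end{proof}

Now let $S$ be a connected graph that occurs, with $\ord(S)=\tang$ and
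$\mu_1(S)>q^{1/2}$. Choose $\epsilon_0>0$ with $\nu_{\epsilon_0}<\mu_1(S)$. By
Lemma~\ref{le_force}, it suffices to show that $G$ contains a copy of $S$ with
probability at least $C'n^{-\tang}$.

By Lemma~\ref{le_occurs} we may regard $S$ as one fixed labelled graph that,
for all large $n\in N$, is a subgraph of some member of $\cC_n(B)$. There are
$(1-o(1))n^{\#V_S}$ ways to relabel its vertices with labels in $[n]$ that are
distinct within each fibre. Let $Y$ be the number of these that are present in
$G$. The model is invariant under permuting the labels in each fibre, so each
relabelling is present with positive probability. Hence
$\EE Y\ge(1-o(1))n^{-\tang}$, by Lemma~\ref{le_subgraphs}(1).

The union of two copies of $S$ has order at least $\tang$. Indeed, either the
copies are disjoint, or the union is connected, and can then be built from one
copy by adding at least one edge with each new vertex. Each such union arises
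from $O(1)$ pairs of relabellings. So $\EE[Y^2]=O(n^{-\tang})$, by
Lemma~\ref{le_subgraphs}(2), and
$$
\Prob[Y>0]\ge(\EE Y)^2/\EE[Y^2]\ge C'n^{-\tang}.
$$
This completes the proof of Theorem~\ref{th_second}.\qed

\subsection{The Algebraic Power}

Friedman and Kohler also express their results through an \emph{algebraic
power}, $\tau_{\mathrm{alg}}$, which Theorem~\ref{th_cause} determines as well.
Fix $r$ and $q^{1/2}<\nu<q$. Call $G$ \emph{tangle-free} if it has no connected
pruned subgraph of order less than $r$ with $\mu_1\ge\nu$. For such a $G$ the
graph $U$ of Theorem~\ref{th_cause} has $\mu_1(U)<\nu$. As $G$ has $O(n)$
eigenvalues, for every $\epsilon$ with $\nu_\epsilon>\nu$ we get
$$
\EE\bigl[\mathbb{I}_{\{G\text{ tangle-free}\}}\,
\NonAlon_B(G;\epsilon)\bigr]\le n^{1-r+o(1)}.
$$
Since $r$ is arbitrary, $\tau_{\mathrm{alg}}=+\infty$ in the sense of
Definition~5.8 of \cite{FK1}, for every basic model over every regular $B$.
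This is Theorem~5.10 there (proved in \cite{FK6}) without its Ramanujan
hypothesis. It also shows that, for the basic models, both exponents in
Theorem~5.9 there equal $\tang$, so that this statement too is contained in
Theorem~\ref{th_second}.

\begin{thebibliography}{CGTV24}

\bibitem[Alo86]{Alo}
N.~Alon, \emph{Eigenvalues and expanders}, Combinatorica \textbf{6} (1986),
83--96.

\bibitem[Ban38]{Ban}
S.~Banach, \emph{\"Uber homogene Polynome in $(L^2)$}, Studia Math. \textbf{7}
(1938), 36--44.

\bibitem[Bas92]{Bas}
H.~Bass, \emph{The Ihara--Selberg zeta function of a tree lattice}, Internat.
J. Math. \textbf{3} (1992), 717--797.

\bibitem[BC19]{BC}
C.~Bordenave and B.~Collins, \emph{Eigenvalues of random lifts and polynomials
of random permutation matrices}, Ann. of Math. (2) \textbf{190} (2019),
811--875.

\bibitem[BCG22]{BCG}
C.~Bordenave, D.~Chafa\"\i, and D.~Garc\'\i a-Zelada, \emph{Convergence of the
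spectral radius of a random matrix through its characteristic polynomial},
Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.

\bibitem[BM86]{BM}
B.~Bollob\'as and B.~D. McKay, \emph{The number of matchings in random regular
graphs and bipartite graphs}, J. Combin. Theory Ser. B \textbf{41} (1986),
80--91.

\bibitem[Bor20]{Bor}
C.~Bordenave, \emph{A new proof of Friedman's second eigenvalue theorem and its
extension to random lifts}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020),
1393--1439.

\bibitem[BS87]{BS}
A.~Broder and E.~Shamir, \emph{On the second eigenvalue of random regular
graphs}, 28th Annual Symposium on Foundations of Computer Science, 1987,
286--294.

\bibitem[CGTV24]{CGTV}
C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp, and R.~van Handel, \emph{A new
approach to strong convergence}, arXiv:2405.16026.

\bibitem[CLZ22]{CLZ}
S.~Coste, G.~Lambert, and Y.~Zhu, \emph{The characteristic polynomial of sums
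of random permutations and regular digraphs}, arXiv:2204.00524.

\bibitem[FK14]{FK14}
J.~Friedman and D.~Kohler, \emph{The relativized second eigenvalue conjecture
of Alon}, arXiv:1403.3462.

\bibitem[FK19a]{FK1}
J.~Friedman and D.~Kohler, \emph{On the relativized Alon second eigenvalue
conjecture I: Main theorems, examples, and outline of proof}, arXiv:1911.05688.

\bibitem[FK19b]{FK6}
J.~Friedman and D.~Kohler, \emph{On the relativized Alon second eigenvalue
conjecture VI: Sharp bounds for Ramanujan base graphs}, arXiv:1911.05775.

\bibitem[Fri03]{Fri03}
J.~Friedman, \emph{Relative expanders or weakly relatively Ramanujan graphs},
Duke Math. J. \textbf{118} (2003), 19--35.

\bibitem[Fri08]{Fri08}
J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related
problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

\bibitem[HMY24]{HMY}
J.~Huang, T.~McKenzie, and H.-T. Yau, \emph{Ramanujan property and edge
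universality of random regular graphs}, arXiv:2412.20263.

\bibitem[HPS18]{HPS}
C.~Hall, D.~Puder, and W.~F. Sawin, \emph{Ramanujan coverings of graphs}, Adv.
Math. \textbf{323} (2018), 367--410.

\bibitem[MR25]{MR}
S.~Mohanty and A.~Rajaraman, \emph{Eigenvalue bounds for random matrices via
zerofreeness}, arXiv:2509.25471.

\bibitem[MSS15]{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, \emph{Interlacing families IV:
Bipartite Ramanujan graphs of all sizes}, arXiv:1505.08010.

\bibitem[PP15]{PP}
D.~Puder and O.~Parzanchevski, \emph{Measure preserving words are primitive},
J. Amer. Math. Soc. \textbf{28} (2015), 63--97.

\bibitem[Pud15]{Pud}
D.~Puder, \emph{Expansion of random graphs: new proofs, new results}, Invent.
Math. \textbf{201} (2015), 845--908.

\bibitem[Sou19]{Sou}
K.~Soundararajan, \emph{Equidistribution of zeros of polynomials}, Amer. Math.
Monthly \textbf{126} (2019), 226--236.

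\end{thebibliography}
\end{document}
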